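\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{Domino tileability in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pak, Sheffer and Tassy decide \emph{domino tileability} of a simply connected region in time $O(p\log p)$, where $p$ is the perimeter. We decide it in optimal time $O(n)$, where $n\le p$ is the number of corners. For regions with $k$ holes we need time $O(n+k\polylog k)$, where the best previous bound in the number of corners was $O(n^3\polylog n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
Can a given region $R$ of the square grid be covered by non-overlapping dominoes? This \emph{domino tileability problem} asks for a perfect matching in a planar bipartite graph, so it can be solved in time polynomial in the area~$|R|$. For simply connected regions, Thurston's \emph{height functions} solve it in time $O(|R|\log|R|)$, see~\cite{Thu} and~\S\ref{ss:area}. But a region is determined by its boundary, and it turns out that most of its cells never have to be examined.

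\begin{thm}[Pak, Sheffer and Tassy~\cite{PST}]\label{t:pst}
Tileability of a simply connected region of perimeter $p$ can be decided in time $O(p\log p)$.
\end{thm}

The boundary is described more compactly by the list of its $n\le p$ corners, with coordinates written in binary. The perimeter can be exponential in the size of this list. Aamand, Abrahamsen, Ahle and Rasmussen~\cite{AAAR} gave the first polynomial algorithm for such input. It takes time $O(n^3\polylog n)$, allows holes, and also finds the size of a largest domino packing. To our knowledge, these are the best known bounds for tileability in terms of $p$ and~$n$.

\smallskip

For us, a \emph{region} is a finite union of grid cells with connected interior. Its \emph{holes} are the bounded components of the complement of the interior, and it is \emph{simply connected} if there are none. The input lists the corners of each boundary curve in cyclic order, with $R$ on the left. Where two cells of $R$ meet at a point and the other two cells at that point are outside~$R$, the boundary turns left on both visits, and we count two corners. Our algorithms are deterministic and run on a word RAM in which a coordinate occupies $O(1)$ words. The main result is the following.

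\begin{thm}\label{t:main}
Tileability of a simply connected region with $n$ corners can be decided in time $O(n)$.
\end{thm}

The corners can be read off from the sequence of boundary edges, so the bound in Theorem~\ref{t:pst} improves to $O(p)$. Both $O(n)$ and $O(p)$ are optimal, since a change to a bounded part of the input can alter the parity of the area.

\smallskip

Simple connectivity can be dropped, at a price that depends only on the number of holes.

\begin{thm}\label{t:holes}
Tileability of a region with $n$ corners and $k$ holes can be decided in time $O(n+k\log^4 k\,\log\log k)$.
\end{thm}

Here and below, logarithms in running times are taken to be at least~$1$. The bound is nearly linear for every region, and it is linear when $k\le n/\log^5 n$. In the algebraic model, some price for the holes is unavoidable.

\begin{thm}\label{t:lower}
In the algebraic computation tree model, deciding tileability of regions with at most $k$ holes and $O(k)$ corners requires $\Omega(k\log k)$ operations, even if the parities of all coordinates are known in advance.
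\end{thm}

We do not close the polylogarithmic gap between the last two theorems, see~\S\ref{ss:gap}.

\smallskip

Section~\ref{s:crit} gives a tileability criterion that involves only $O(n)$ diagonal segments and their crossings. Section~\ref{s:simple} tests it in linear time for simply connected regions, and Section~\ref{s:holes} deals with holes. The lower bound is proved in Section~\ref{s:lower}. Section~\ref{s:fin} discusses related work and what remains open.

\section{Tileability criteria}\label{s:crit}

\noindent
The first two lemmas below are versions of results of Thurston~\cite{Thu} and Fournier~\cite{Fou}. We include proofs, because we allow holes and use only half of the lattice points. The new step is Theorem~\ref{t:crit}.

Color the cells as a chessboard, and put $\sigma(c)=1$ for black cells and $\sigma(c)=-1$ for white cells. The \emph{vertices} of $R$ are its lattice points, where a point that counts as two corners also counts as two vertices, one for each of its cells. So every vertex is \emph{interior} (four cells), a \emph{side vertex} (two cells), or a \emph{corner} (one or three cells). A black cell and a white cell at the same vertex always share an edge. A vertex $(x,y)$ is \emph{even} or \emph{odd} according to the parity of $x+y$. The \emph{charge} $\chi(v)$ of an odd vertex $v$ is the sum of $\sigma(c)$ over the cells at~$v$. It is $\pm1$ at a corner and $0$ elsewhere.

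Let $\Gamma$ be the graph on the even vertices that has one edge for each cell, namely the diagonal joining the two even vertices of that cell. For a cell $c$ at an odd vertex~$v$, let $e_{c,v}$ be this diagonal directed clockwise around~$v$. These edges form a walk $F_v$, the \emph{fan} of~$v$. The fan of an interior vertex is closed. The fan of a boundary vertex $v$ leads from the predecessor of $v$ on $\partial R$ to its successor.

A \emph{height form} is a real function $\omega$ on the directed edges of $\Gamma$ that changes sign when an edge is reversed, and satisfies
\[
\omega(F_v)=\chi(v)\qquad\text{for every odd vertex } v.
\]
Here $\omega(\gamma)$ denotes the sum of $\omega$ along a walk~$\gamma$, and $|\gamma|$ will denote the number of steps of~$\gamma$. Every directed edge lies in exactly one fan, so a height form can exist only if the total charge is zero.

\begin{lem}\label{l:edges}
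The region $R$ is tileable if and only if it has a height form with $\omega(e)\le1$ for every directed edge~$e$.
\end{lem}

\begin{proof}
Write $\omega(e_{c,v})=\sigma(c)\bigl(1-2t(c,v)\bigr)$. The sign change under reversal says that $t(c,v)+t(c,v')=1$ for the two odd vertices $v,v'$ of~$c$. Given this, the inequalities say that $t\ge0$. The equation $\omega(F_v)=\chi(v)$ says that $t(\cdot,v)$ has the same sum $T_v$ over the black cells at $v$ as over the white ones.

Given a tiling, put $t(c,v)=1$ if $v$ is an endpoint of the edge that $c$ shares with its partner, and $t(c,v)=0$ otherwise. All three conditions hold.

Conversely, suppose that $t$ is given. Two adjacent cells $c,c'$ share exactly one odd vertex~$v$. Give this pair the weight $t(c,v)\,t(c',v)/T_v$, or $0$ if $T_v=0$. The total weight at $c$ is $t(c,v)+t(c,v')=1$. This is a fractional perfect matching in a bipartite graph, so a perfect matching exists.
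\end{proof}

A walk $\gamma$ in $\Gamma$ is \emph{bad} for $\omega$ if both its ends are on $\partial R$ and $\omega(\gamma)>|\gamma|$.

\begin{lem}\label{l:walks}
The region $R$ is tileable if and only if it has a height form with no bad walks.
\end{lem}

\begin{proof}
Necessity follows from Lemma~\ref{l:edges}. Suppose that $\omega$ has no bad walks. Let $g(z)$ be the infimum of $|\gamma|-\omega(\gamma)$ over all walks $\gamma$ from $\partial R$ to~$z$. It is finite, since we may append to each $\gamma$ a fixed walk from $z$ to~$\partial R$, and it is zero on $\partial R$. Hence $\omega'(zz')=\omega(zz')+g(z')-g(z)$ is a height form. Since $g(z')\le g(z)+1-\omega(zz')$, we have $\omega'\le1$, and Lemma~\ref{l:edges} applies.
\end{proof}

An even boundary vertex is \emph{special} if it is a corner or is next to a corner along~$\partial R$. A \emph{chord} is a straight path in $\Gamma$ whose ends are on $\partial R$ and whose other vertices are interior. A \emph{key chord} is a chord with at least one special end. There are $O(n)$ key chords.

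Suppose that a key chord of slope $1$ and a key chord of slope $-1$ cross at an interior vertex~$z$. A \emph{hook} is a walk that starts at an end of the first chord, follows it to~$z$, and then follows the second chord to one of its ends. Each crossing gives four hooks. The \emph{test walks} are the hooks and the key chords, the latter taken in both directions.

\begin{thm}\label{t:crit}
If a height form has a bad walk, then it has a bad test walk.
\end{thm}

\begin{proof}
Call a bad walk \emph{minimal} if no bad walk is shorter. All inner vertices of a minimal walk are interior, for otherwise it splits into two shorter walks, one of which is bad. Also, it never has two consecutive opposite steps, as these could be deleted.

\medskip\noindent\textbf{Reordering the steps.}
Let $y\to z\to y'$ be two consecutive perpendicular steps of a minimal walk~$\gamma$. Their cells share an edge $zv$, where $v$ is odd, and the two steps are consecutive in $F_v$ or in its reverse. We claim that $v$ is interior.

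If $v$ is a side vertex, then $y,y'\in\partial R$. So $\gamma$ is $F_v$ or its reverse, and $\omega(\gamma)=0$, which is impossible. If $v$ is a corner, then $F_v$ has three edges. One of $y,y'$ is an end of~$F_v$, and hence an end of~$\gamma$. Replace the two steps by the third edge of the fan, so that this end of $\gamma$ moves to the other end of~$F_v$. The length drops by~$1$, and the value of $\omega$ changes by $|\chi(v)|=1$. The new walk is still bad, which contradicts minimality.

So $v$ is interior, and $\omega(F_v)=0$. Going around the other side of $v$ exchanges the two steps and gives another minimal walk. It follows that \emph{every reordering of the steps of a minimal walk is a minimal walk with the same ends}. In particular, no two of its steps are opposite. Thus it uses either one direction or two perpendicular directions.

\medskip\noindent\textbf{Sliding an end.}
Let $u$ be an even boundary vertex that is not special. Exactly two edges of $\Gamma$ leave~$u$, in perpendicular directions $a$ and~$b$. The vertex $u+(a-b)/2$ is a side vertex, and up to reversal its fan is $u\to u+a\to u+a-b$. The form $\omega$ vanishes on this fan. So if a minimal walk starts at $u$ with the step~$a$, we may replace that step by the step $b$ from $u+a-b$, which lies on the same side of~$R$. The result is a minimal walk. In the same way, if the last vertex of a minimal walk is not special, we may replace the last step by a perpendicular one, and the last vertex slides along its side.

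\medskip\noindent\textbf{One special end.}
Suppose that no minimal walk has a special end. Choose a side of $R$ on which some minimal walk starts, and let $a,b$ be the two diagonal directions that point from this side into~$R$. Among the starting points of minimal walks on this side, let $u$ be the farthest in the direction $a-b$. Every step of a minimal walk from $u$ can be moved to the front, so it equals $a$ or~$b$. A step $a$ would let us slide $u$ to $u+a-b$. Hence all steps of every minimal walk from $u$ equal~$b$. But sliding the last vertex of such a walk gives a minimal walk from $u$ with a step perpendicular to~$b$. This is a contradiction.

\medskip\noindent\textbf{The other end.}
Take a minimal walk with a special end, say the first vertex; the other case is symmetric. Suppose that the walk uses two directions $a,b$ and its last vertex is not special. Each of $a,b$ can be made the last step, so they are the two directions in which edges arrive at that vertex. Move a step $b$ to the end and slide, which turns it into~$a$. Repeat until no step $b$ is left or the last vertex is special.

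If the resulting walk is straight, it is a key chord. Otherwise both its ends are special. Reorder it so that the steps of slope $1$ come first. It then turns at an interior vertex, and its two straight parts extend to key chords that cross there. So it is a hook.
\end{proof}

Number the components of $\partial R$ by $0,\dots,k$, and write $[u]$ for the component that contains~$u$. Given a height form~$\omega_0$, define
\[
\cost(\gamma)=|\gamma|-\omega_0(\gamma).
\]

\begin{thm}\label{t:system}
Let $\omega_0$ be any height form of~$R$. Then $R$ is tileable if and only if there are real numbers $h_0,\dots,h_k$ such that
\begin{equation}\label{eq:system}
h_{[w]}-h_{[u]}\le\cost(\gamma)\qquad\text{for every test walk $\gamma$ from $u$ to $w$.}
\end{equation}
\end{thm}

\begin{proof}
Cap each boundary component with a disc. Then $\Gamma$ becomes a graph on the sphere, and its face boundaries are concatenations of fans. If $\omega$ is a height form, then $\omega-\omega_0$ vanishes on all fans, and hence on all closed walks. So $\omega(zz')=\omega_0(zz')+g(z')-g(z)$ for some function~$g$. It takes equal values at the two ends of each boundary fan, so it has a constant value $h_i$ on the $i$-th component. Conversely, every $g$ that is constant on each component defines a height form in this way. For this form, \eqref{eq:system} says that no test walk is bad. Now apply Lemma~\ref{l:walks} and Theorem~\ref{t:crit}.
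\end{proof}

\section{Algorithm for simply connected regions}\label{s:simple}

\subsection{Outline}
There can be quadratically many hooks, so we cannot inspect them all. Two facts make this unnecessary. In a disc, the order of the endpoints along the boundary determines which chords cross. Moreover, the cost of a hook splits into a term for its first vertex and a term for its last vertex. It is therefore enough to find the worst partner of each chord, and we do this for all chords in one scan of the boundary. The two lemmas of this section are used again for regions with holes.

\subsection{Finding the key chords}
Move each side of $R$ inward by~$1/4$. This gives a polygon $P$ with $n$ corners, bounded by $k+1$ disjoint simple curves. Each edge of $\Gamma$ at a boundary vertex $u$ meets $\partial P$ at a point near~$u$, which we call a \emph{port} of~$u$. Different edges give different ports. We identify a chord with its part in~$P$, which is a segment joining two ports through the interior of~$P$. Two chords now meet only if they cross at an interior vertex.

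We switch to the coordinates $\xi=(x+y)/2$ and $\eta=(y-x)/2$. In this section and the next, words such as left, upper and horizontal refer to these coordinates. Each edge of $\Gamma$ changes one of $\xi,\eta$ by~$1$. The key chords become horizontal and vertical, and we call them \emph{rows} and \emph{columns}.

\begin{lem}\label{l:chords}
The rows and the columns, together with the cyclic order of their ends and of the corners on each component of $\partial P$, can be computed in time $O(n+k\log k)$.
\end{lem}

\begin{proof}
Insert the $O(n)$ ports of the special vertices as extra vertices of~$P$. The horizontal \emph{trapezoidal decomposition} of $P$ is the planar subdivision obtained by extending horizontal segments from every vertex until they hit the boundary. It can be computed in time $O(n)$ for $k=0$ by Chazelle's theorem~\cite{Chaz}, and in time $O(n+k\log k)$ in general by Chan's theorem~\cite{Chan}. (Degenerate positions are handled by the usual symbolic perturbation.) The decomposition contains all rows, and it lists their ends along each side in order. Do the same vertically, and merge the two lists on each side.
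\end{proof}

For a port $u$, let $\lambda(u)$ be the value of $\xi+\eta$ at the vertex to which it belongs. We call a hook \emph{standard} if it goes from the left end $u$ of a row to the upper end $w$ of a column. Its length is then $\lambda(w)-\lambda(u)$. The other three kinds of hooks become standard after changing the sign of $\xi$, of~$\eta$, or of both. So we only describe how to treat standard hooks, and we run that procedure four times.

\subsection{Finding the heaviest crossing}

\begin{lem}\label{l:circle}
Let $\cH$ and $\cV$ be two families of segments with endpoints on a circle, $N$ in total, given with the cyclic order of their endpoints. Suppose that no two segments of the same family cross, and that segments of different families share no endpoint. Given a weight for each segment of~$\cH$, one can find in total time $O(N)$, for every $V\in\cV$, a heaviest segment of $\cH$ that crosses~$V$, or report that there is none.
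\end{lem}

\begin{proof}
Cut the circle open, so that the segments become intervals. Using a radix sort, separate coinciding endpoints so that any two intervals of the same family are nested or disjoint. Scan the line from left to right. We find for each $V$ the heaviest $H\in\cH$ that opens inside $V$ and closes after it. A scan in the opposite direction finds the remaining crossings.

At any moment, list the open intervals in the order in which they were opened. The open members of $\cV$ cut the open members of $\cH$ into \emph{blocks}: an initial block, and one block after each open~$V$. Blocks may be empty. An element is a \emph{record} if it is heavier than all earlier elements of its block. For each block we store only the records, in a doubly linked list. There are four kinds of events.
\begin{itemize}[leftmargin=0.2in]
\item When $V\in\cV$ opens, we start a new empty block.
\item When $H\in\cH$ opens, it joins the last block. We append it to the list of that block if it is a record.
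\item When $H\in\cH$ closes, it is the last open member of~$\cH$, so its removal does not affect the other records. We unlink it if it is stored.
\item When $V\in\cV$ closes, it is the last open member of~$\cV$. Its block consists of exactly the intervals that opened inside $V$ and are still open. So the answer for $V$ is the last record of this block. The block then merges into the preceding one. We delete from the front of its list all records that are not heavier than the last record of the preceding block, and concatenate the two lists.
\end{itemize}
An element that is not a record never becomes one, since the earlier elements of its block close after it. So each element is deleted at most once, and the scan takes time $O(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If the total charge is not zero, then $R$ is not tileable. Otherwise, walk around $\partial R$ with a counter that increases by $\chi(v)$ at each odd corner~$v$. Let $f(u)$ be its value at an even boundary vertex~$u$, and put $f=0$ at the interior vertices. Then $\omega_0(zz')=f(z')-f(z)$ is a height form. By Theorem~\ref{t:system} with $k=0$, the region is tileable if and only if no test walk has negative cost.

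Compute the key chords by Lemma~\ref{l:chords}. The same walk around the boundary gives $f$ at their ends, so we can check each key chord in constant time. Put $\varphi=\lambda-f$. A standard hook from $u$ to $w$ has cost $\varphi(w)-\varphi(u)$. Since $P$ is a disc, a row and a column cross if and only if their ends alternate along~$\partial P$. Give each row the weight $\varphi(u)$, where $u$ is its left end. Lemma~\ref{l:circle} then finds the cheapest standard hook for every column. Each step takes time~$O(n)$.
\end{proof}

\section{Algorithm for regions with holes}\label{s:holes}

\subsection{Outline}
Throughout this section $k\ge1$, and we assume that the total charge is zero. Now \eqref{eq:system} is a system of difference constraints in $k+1$ unknowns. We compress it as follows.

\begin{thm}\label{t:network}
In time $O(n+k\log k)$ one can construct a digraph with $O(k\log k)$ vertices and arcs, and with integer weights in $[-n^2,n^3]$, that has no negative cycle if and only if $R$ is tileable.
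\end{thm}

We cut $P$ into $O(k)$ discs, called rooms. Crossings that lie on the first or last piece of a column are handled inside the rooms by Lemma~\ref{l:circle}. For all other crossings, the rows and the columns fall into $O(k)$ groups whose members behave alike, and we can afford a logarithmic factor per group.

\subsection{Partitioning the polygon}

\begin{lem}\label{l:discs}
The rows cut $P$ into discs, and so do the columns.
\end{lem}

\begin{proof}
By symmetry we treat the columns. It suffices to show that they connect every hole to the outer boundary. In the original coordinates, let $z$ be a point of a hole that maximizes $x-y$. It is a corner of $R$ with three cells, and the missing cell is the one with diagonal from $z$ to $z+(-1,1)$. Consider the chord in direction $(1,-1)$ that starts at $z$ if $z$ is even, and at $z+(0,1)$ if $z$ is odd. It is a key chord, and its first step already reaches a larger value of $x-y$ than that at~$z$. So it ends on a component of $\partial R$ where the maximum of $x-y$ is larger. Repeating this leads to the outer boundary.
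\end{proof}

\begin{lem}\label{l:bundles}
Let $\mathcal A$ be the set of rows or the set of columns, and let $M$ be a set of $O(k)$ marked points of $\partial P$, none of them a port. Given the cyclic order of all these points and chord ends, one can split $\mathcal A$ in time $O(n)$ into a set of \emph{pocket chords} and $O(k)$ \emph{bundles} with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.3in]
\item Each pocket chord cuts off a disc that contains no marked point and no chord of a bundle.
\item For each bundle $A_1,\dots,A_m$ there is a disc, its \emph{strip}, bounded by $A_1$, $A_m$ and two arcs of $\partial P$ without marked points. Each $A_i$ joins these two arcs inside the strip, and the strip contains no chord of another bundle. For $m=1$ the strip is just~$A_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Form the dual graph, with a vertex for each disc of Lemma~\ref{l:discs} and an edge for each chord of~$\mathcal A$. It is connected, and by Euler's formula it has $k-1$ more edges than vertices. Mark the vertices whose discs contain marked points. Repeatedly delete unmarked vertices of degree one. The deleted edges are the pocket chords. They satisfy~(i), since a union of discs glued along a tree is a disc.

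The remaining graph has at most $|M|$ leaves, and its degrees satisfy $\sum(\deg-2)=2k-2$. So the vertices that are marked or have degree at least three divide it into $O(k)$ paths. If there are no such vertices, the graph is a cycle, and we cut it at any vertex. The edges of each path form a bundle. Its strip is the union of the discs at the inner vertices of the path and in the deleted trees attached to them.
\end{proof}

Apply Lemma~\ref{l:bundles} to the rows, with $M=\emptyset$. For each bundle, place two \emph{doors} just outside its strip, one along $A_1$ and one along~$A_m$. A door is a slightly shifted parallel copy of its row, with ends on~$\partial P$. It crosses the same columns as that row and is disjoint from all rows.

The $O(k)$ doors cut $P$ into \emph{rooms}. The rooms are discs, as they correspond to subtrees of the dual graph. The ends of the doors cut $\partial P$ into $O(k)$ arcs, called \emph{walls}. We write $[\beta]$ for the boundary component of a wall~$\beta$. A room that contains a bundle is a \emph{corridor}. It has two doors and two walls, and each row of its bundle separates the two doors. The other rooms are \emph{junctions}, and they contain only pocket rows. The disc cut off by a pocket row contains no door, so it meets only one wall.

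\subsection{A height form}\label{ss:form}
Since the rooms are discs, the doors connect all components of~$\partial P$. Choose $k$ doors that form a spanning tree on the components. Cutting $P$ along them gives a disc. Walk once around this disc with a counter that increases by $\chi(v)$ at the corner corresponding to an odd corner~$v$ of~$R$, and is constant otherwise. Let $f$ be the value of the counter, and put $f=0$ at the interior vertices of~$\Gamma$. For a chosen door~$d$, define its \emph{jump} $J(d)$ as the value of $f$ on its lower side minus the value on its upper side. For all other doors put $J(d)=0$. This takes time~$O(n)$.

For a path $\alpha$ in $P$ from $u$ to $w$, put
\begin{equation}\label{eq:I}
I(\alpha)=f(w)-f(u)+\sum\pm J(d),
\end{equation}
with one term for each crossing of a door~$d$, and with sign $+$ for upward crossings. This quantity is additive under concatenation and invariant under homotopy with fixed ends. On an arc of $\partial P$, traversed with $P$ on the left, it equals the total charge of the corners passed.

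Let $\omega_0(e)$ be the value of $I$ on the part of the edge $e$ that lies in~$P$. This is a height form. Indeed, an interior fan is a contractible loop. A boundary fan $F_v$ becomes a path in $P$ once we join its consecutive ports by short arcs of $\partial P$, on which $I=0$. This path is homotopic to an arc of $\partial P$ that passes no odd corner, except for $v$ if $v$ is a corner. So $\omega_0(F_v)=\chi(v)$ in both cases.

The jumps, and the differences between values of $f$ on the boundary, are at most $n$ in absolute value. A test walk crosses each door at most once. Hence
\begin{equation}\label{eq:low}
\cost(\gamma)\ge-(k+1)n\ge-n^2\qquad\text{for every test walk }\gamma.
\end{equation}
Extend $J$ additively to sequences of doors, and put $\varphi=\lambda-f$ on the ports. Rows cross no doors, so by~\eqref{eq:I} a standard hook $\gamma$ from $u$ to $w$ has
\begin{equation}\label{eq:cost}
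\cost(\gamma)=\varphi(w)-\varphi(u)-J(\text{doors that its column crosses above the turn}).
\end{equation}

\subsection{The words of the columns}
The \emph{word} of a column is the sequence of doors that it crosses, read upward. Apply Lemma~\ref{l:bundles} to the columns, with $M$ the set of ends of the doors. A door crosses a column at most once. So a pocket column has an empty word, and both its ends lie on one wall.

Split each bundle of columns into at most two \emph{classes}, according to which boundary arc of the strip contains the lower end. A door that meets the strip has no end in it, so it runs across the strip and crosses every column of the bundle. The doors are disjoint, so they occur in the same order along all these columns. Therefore \emph{all columns of a class have the same word, their lower ends lie on one wall, and their upper ends lie on one wall}. There are $O(k)$ classes.

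The words can have total length of order $k^2$, so we store them in compressed form.

\begin{lem}\label{l:words}
In time $O(k\log k)$ one can construct a list of $O(k\log k)$ \emph{symbols}, each of which is a door or a concatenation $X=YZ$ of two earlier symbols, and find for each class with a nonempty word a symbol that spells this word.
\end{lem}

\begin{proof}
Choose one column from each class. Sort the doors by height, and place them at the leaves of a balanced binary tree. Sweep a vertical line from left to right. Each node of the tree holds a symbol that spells those doors of its subtree which the line currently meets, or holds nothing if there are none. When the line reaches an end of a door, we update the $O(\log k)$ nodes on the path from its leaf to the root, creating new symbols and keeping the old ones. When the line reaches a chosen column, the doors with heights in the range of this column form an interval of leaves. So its word is the concatenation of the symbols at $O(\log k)$ nodes, and $O(\log k)$ new symbols suffice to spell it.
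\end{proof}

In one pass over the list we compute the first door, the last door and the total jump $J(X)$ of each symbol~$X$. After that, these three quantities are available in constant time for every column.

\subsection{Building the digraph}

\begin{proof}[Proof of Theorem~\ref{t:network}]
The digraph $G$ has \emph{terminals} $0,\dots,k$, and \emph{auxiliary} vertices that span an acyclic subgraph. A \emph{link} is a directed walk between two terminals, possibly equal, whose inner vertices are all auxiliary. We will ensure two properties.
\begin{enumerate}[label=(\alph*),leftmargin=0.3in]
\item The weight of each link from $i$ to $j$ is the cost of some test walk from component $i$ to component~$j$.
\item For each test walk $\gamma$ from $u$ to $w$, some link from $[u]$ to $[w]$ has weight at most $\cost(\gamma)$.
\end{enumerate}
Every cycle of $G$ is a concatenation of links. So (a) and (b) imply that \eqref{eq:system} is solvable if and only if $G$ has no negative cycle, and Theorem~\ref{t:system} applies.

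The doors cut each column into \emph{pieces}. An \emph{end piece} contains an end of the column, and a \emph{middle piece} runs from one door to another. A hook is \emph{near} if it turns on an end piece, and \emph{far} otherwise. As before we treat only standard hooks. The four runs share the terminals and the form~$\omega_0$.

\medskip\noindent\textbf{Key chords.}
For each key chord and each of its two directions, add an arc between the corresponding terminals, with weight equal to the cost. By~\eqref{eq:I}, this takes constant time per chord.

\medskip\noindent\textbf{Near hooks.}
For a wall $\beta$, let $\cH_\beta$ be the set of rows whose left end lies on~$\beta$. If $\beta$ belongs to a junction, let $\cV_\beta$ be the set of end pieces with an end on~$\beta$. If $\beta$ belongs to a corridor, let $\cV_\beta$ be the set of all end pieces in that corridor.

Every end piece that crosses a row of $\cH_\beta$ belongs to~$\cV_\beta$. For a corridor this is clear. In a junction the row is a pocket row. The piece crosses it exactly once, so the piece has an end in the disc cut off by the row, and hence on~$\beta$.

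The room of $\beta$ is a disc. Regard each of its doors as a single point of its boundary circle. We know the wall or door on which each end piece ends, so we know where all ends of $\cH_\beta$ and $\cV_\beta$ lie on this circle. A row crosses a piece if and only if their ends alternate. Give each row the weight $\varphi(u)$, where $u$ is its left end. Lemma~\ref{l:circle} finds the heaviest row of $\cH_\beta$ that crosses each piece of~$\cV_\beta$. By~\eqref{eq:cost}, this row gives the cheapest hook that starts on $\beta$ and turns on that piece. The jump term is that of the whole word if the piece contains the lower end of its column, and is zero otherwise. Add an arc from $[\beta]$ to $[w]$ with the cost of this hook, where $w$ is the upper end of the column.

Each row occurs in one of these instances, and each end piece in at most two. One radix sort orders the endpoints in all the instances. So the total time is~$O(n)$.

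\medskip\noindent\textbf{Counting these arcs.}
So far all arcs join terminals. Using a radix sort, keep only a lightest arc for each ordered pair of terminals. We claim that $O(k)$ arcs remain. Among the key chords, the pocket chords give loops, and each bundle gives at most two pairs. For a near hook, the walls that contain the two ends of its column determine $[w]$ and leave at most four choices for~$\beta$. These two walls depend only on the class of the column, and for a pocket column they coincide. There are $O(k)$ classes and $O(k)$ walls, which proves the claim.

\medskip\noindent\textbf{Far hooks.}
A middle piece cannot cross a pocket row, since it would then end in a disc that contains no door. So a middle piece in a junction crosses no rows. A middle piece in a corridor joins its two doors, and crosses exactly the rows of its bundle. For a wall $\beta$ of a corridor, let $\mu(\beta)$ be the maximum of $\varphi(u)$ over those left ends $u$ of rows of the bundle that lie on~$\beta$. We ignore walls with no such ends.

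Create an auxiliary vertex for each symbol of Lemma~\ref{l:words}. For each symbol $X=YZ$, add the following arcs:
\begin{itemize}[leftmargin=0.2in]
\item an arc $Y\to X$ of weight $-J(Z)$, and an arc $Z\to X$ of weight~$0$;
\item if the room just above the last door of $Y$ is a corridor, an arc $[\beta]\to X$ of weight $-\mu(\beta)-J(Z)$ for each wall $\beta$ of this corridor.
\end{itemize}
For each class with a nonempty word, add an arc from the symbol of this word to the component containing the upper ends of the class. Its weight is the minimum of $\varphi(w)$ over these upper ends~$w$.

Let $X$ spell $d_1\cdots d_r$. By induction on~$X$, the walks from a terminal to $X$ through auxiliary vertices correspond to the pairs $(s,\beta)$, where $1\le s<r$ and $\beta$ is a wall of a corridor just above~$d_s$. The walk for $(s,\beta)$ starts at $[\beta]$ and has weight
\[
-\mu(\beta)-J(d_{s+1}\cdots d_r).
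\]
Indeed, the position between $d_s$ and $d_{s+1}$ lies inside~$Y$, inside~$Z$, or between them, and these cases match the three kinds of arcs into $X=YZ$.

Now let $X$ spell the word of a class, and append the arc of that class. By~\eqref{eq:cost}, the weight of the resulting link is the least cost of a hook that starts on $\beta$ and turns onto a column of the class between $d_s$ and~$d_{s+1}$. Every far hook is of this form for some class, $s$ and~$\beta$. This completes the proof of (a) and~(b). The far hooks contribute $O(k\log k)$ vertices and arcs, and take time $O(n+k\log k)$.

\medskip\noindent\textbf{Bounding the weights.}
For an auxiliary vertex $X$, let $\pi(X)$ be the least weight of a walk from a terminal to $X$ through auxiliary vertices, and delete $X$ if there is no such walk. Put $\pi=0$ on the terminals. By acyclicity, $\pi$ can be computed in time linear in the size of~$G$. Add $\pi(X)-\pi(X')$ to the weight of each arc $X\to X'$. The weights of cycles do not change.

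Arcs into auxiliary vertices now have nonnegative weights. The weight of an arc into a terminal is the weight of some link, so it is at least $-n^2$ by (a) and~\eqref{eq:low}. A simple cycle has at most $k+1\le n$ arcs into terminals. So arcs of weight more than $n^3$ lie on no simple negative cycle, and we delete them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:holes}]
We use the following result of Duong~\cite[Theorem~1.1]{Duo}. Given a digraph with $N$ vertices, $m$ arcs and integer weights at least $-W$, a deterministic algorithm finds a negative cycle or computes single-source shortest paths in time
\[
O\bigl((m+N\log\log N)\log^2N\,\log(NW)\bigr).
\]
Apply it to the digraph of Theorem~\ref{t:network}, with a new source joined to every vertex by an arc of weight~$0$. This takes time $O(k\log^3k\,\log\log k\,\log n)$. The bound is $O(k\log^4k\,\log\log k)$ if $n\le k^2$, and it is $O(n)$ if $n>k^2$.
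\end{proof}

\section{A lower bound}\label{s:lower}

\noindent
We use a theorem of Yao~\cite{Yao}. Let $\mathcal W\subset\mathbb R^d$ be closed under multiplication by positive numbers. Suppose that the rational points of $\mathcal W$ are dense in~$\mathcal W$, and that the same holds for its complement. If $\mathcal W$ has $K$ connected components of positive measure, then every algebraic computation tree that decides membership in $\mathcal W$ for all integer inputs has depth at least $c_1\log K-c_2d$, for absolute constants $c_1,c_2>0$.

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Put $m=\lfloor k/8\rfloor$. Let $\mathcal W$ be the set of points $(t,b_1,\dots,b_m)$ such that $t>0$ and each $b_j$ lies in $[it,(i+1)t)$ for some even $i$ with $0\le i<2m$. This set satisfies Yao's hypotheses with $K=m^m$. It suffices to reduce membership in $\mathcal W$ to tileability in $O(m)$ operations.

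Given an integer point, reject it unless $t\ge1$ and $0\le b_j<2mt$ for all~$j$. We return to the original coordinates, and name each cell by its lower left vertex. Put $L=20mt$. For $0\le i<2m$, take the \emph{wide} rectangle $[iL,(i+1)L]\times[-10,10]$ if $i$ is even, and the \emph{narrow} rectangle $[iL,(i+1)L]\times[-1,2]$ if $i$ is odd. From the union of these rectangles, remove for each $j$ the eight cells
\[
(X_j+s,\,0),\qquad s\in\{-8,-6,-4,-2,1,3,5,7\},\qquad X_j=20(mb_j+j)-10.
\]
The intervals $[X_j-10,X_j+10]$ have disjoint interiors, and the $j$-th one lies in $[iL,(i+1)L]$ for $i=\lfloor b_j/t\rfloor$. So we get a region $R$ with $8m$ holes and $O(m)$ corners. Its corners are computed in $O(m)$ operations, and the parities of their coordinates do not depend on the input.

If the point is in~$\mathcal W$, then all holes lie in wide rectangles. Split each square $[X_j-10,X_j+10]\times[-10,10]$ into ten concentric rings of cells. Each ring is an even cycle that has lost either no cells or two cells of opposite colors, so what remains of it is tileable. The rest of $R$ is tiled by horizontal dominoes.

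If the point is not in~$\mathcal W$, then the holes for some $j$ lie in a narrow rectangle. Translate so that $X_j=0$. Consider the eleven cells $(s,0)$ with $s=-7,-5,-3$ and $(s,\pm1)$ with $s=-8,-6,-4,-2$. Their only neighbors in $R$ are the ten cells $(s,\pm1)$ with $s=-9,-7,-5,-3,-1$. So $R$ is not tileable.
\end{proof}

\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:area}
Thiant~\cite{Thi} extended Thurston's bound to regions with a bounded number of holes. For arbitrary regions, the reduction of Miller and Naor~\cite{MN} turns tileability into a planar shortest path problem with negative weights. Recent algorithms solve that problem in time $O(|R|\log|R|)$, see~\cite{NZ} and the references there. This is better than Theorem~\ref{t:holes} when the number of holes is comparable to the area.

\subsection{}\label{ss:crit}
Height functions on regions with holes were developed in~\cite{STCR,DMRR}. Restricting them to one parity class of vertices underlies the correspondence with alternating sign matrices in~\cite{EKLP}. The criterion closest to ours is that of Pak, Sheffer and Tassy~\cite{PST}, who reduce to pairs of points whose geodesics avoid all other chosen points. The reordering step in Theorem~\ref{t:crit} is a variant of their argument. The sliding step is what lets us replace the perimeter by the number of corners.

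\subsection{}\label{ss:tools}
Several of our tools come from computational geometry and data structures. The record lists in Lemma~\ref{l:circle} are a simple case of deques with heap order~\cite{GT}. Decompositions into corridors and junctions were used for Euclidean shortest paths in~\cite{KMM}. Lemma~\ref{l:words} is the path copying method for persistent trees, see~\cite{ST}. Sparse graphs that preserve rectilinear distances among obstacles go back to~\cite{CKV}.

\subsection{}\label{ss:gap}
We do not know whether tileability can be decided in time $O(n+k\log k)$, which would match Theorem~\ref{t:lower}. Note that the latter theorem does not apply to the word RAM. Every step of our algorithm meets this bound except the final search for a negative cycle. That step is the only place where the preprint~\cite{Duo} is used, and any nearly linear algorithm for it, such as the randomized one of~\cite{BNW}, gives $O(n+k\polylog k)$. The digraph of Theorem~\ref{t:network} is not planar in general, so the algorithms of~\S\ref{ss:area} do not apply to it.

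\subsection{}\label{ss:open}
Our algorithms only decide tileability. In~\cite{PST} one also gets an oracle that reports the domino covering a given cell, and in~\cite{AAAR} one gets the size of a largest packing. Can such an oracle be built in time $O(n)$ for simply connected regions? Can the size of a largest packing be found in time $O(n\polylog n)$?

\begin{thebibliography}{DMRR}

\bibitem[AAAR]{AAAR}
A.~Aamand, M.~Abrahamsen, T.~D.~Ahle and P.~M.~R.~Rasmussen,
Tiling with squares and packing dominos in polynomial time,
\emph{ACM Trans. Algorithms} \textbf{19} (2023); arXiv:2011.10983.

\bibitem[BNW]{BNW}
A.~Bernstein, D.~Nanongkai and C.~Wulff-Nilsen,
Negative-weight single-source shortest paths in near-linear time,
in \emph{Proc. 63rd FOCS} (2022).

\bibitem[Chan]{Chan}
T.~M.~Chan,
Triangulating a polygon with holes in optimal (deterministic) time,
in \emph{Proc. SoCG} (2026); arXiv:2603.21617.

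\bibitem[Chaz]{Chaz}
B.~Chazelle,
Triangulating a simple polygon in linear time,
\emph{Discrete Comput. Geom.} \textbf{6} (1991), 485--524.

\bibitem[CKV]{CKV}
K.~L.~Clarkson, S.~Kapoor and P.~M.~Vaidya,
Rectilinear shortest paths through polygonal obstacles in $O(n(\log n)^2)$ time,
in \emph{Proc. 3rd SoCG} (1987).

\bibitem[DMRR]{DMRR}
S.~Desreux, M.~Matamala, I.~Rapaport and E.~R\'emila,
Domino tilings and related models: space of configurations of domains with holes,
\emph{Theoret. Comput. Sci.} \textbf{319} (2004); arXiv:math/0302344.

\bibitem[Duo]{Duo}
K.~Duong,
Size-sensitive padded decompositions for faster deterministic negative-weight shortest paths,
preprint (2026), arXiv:2609.05590.

\bibitem[EKLP]{EKLP}
N.~Elkies, G.~Kuperberg, M.~Larsen and J.~Propp,
Alternating-sign matrices and domino tilings,
\emph{J. Algebraic Combin.} \textbf{1} (1992), 111--132 and 219--234.

\bibitem[Fou]{Fou}
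J.~C.~Fournier,
Pavage des figures planes sans trous par des dominos,
\emph{Theoret. Comput. Sci.} \textbf{159} (1996), 105--128.

\bibitem[GT]{GT}
H.~Gajewska and R.~E.~Tarjan,
Deques with heap order,
\emph{Inform. Process. Lett.} \textbf{22} (1986), 197--200.

\bibitem[KMM]{KMM}
S.~Kapoor, S.~N.~Maheshwari and J.~S.~B.~Mitchell,
An efficient algorithm for Euclidean shortest paths among polygonal obstacles in the plane,
\emph{Discrete Comput. Geom.} \textbf{18} (1997), 377--383.

\bibitem[MN]{MN}
G.~L.~Miller and J.~Naor,
Flow in planar graphs with multiple sources and sinks,
\emph{SIAM J. Comput.} \textbf{24} (1995), 1002--1017.

\bibitem[NZ]{NZ}
A.~Najar and A.~L.~Zabokritskiy,
Two disjoint shortest paths in planar digraphs,
preprint (2026), arXiv:2612.09589.

\bibitem[PST]{PST}
I.~Pak, A.~Sheffer and M.~Tassy,
Fast domino tileability,
\emph{Discrete Comput. Geom.} \textbf{56} (2016), 377--394; arXiv:1507.00770.

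\bibitem[STCR]{STCR}
N.~C.~Saldanha, C.~Tomei, M.~A.~Casarin and D.~Romualdo,
Spaces of domino tilings,
\emph{Discrete Comput. Geom.} \textbf{14} (1995), 207--233.

\bibitem[ST]{ST}
N.~Sarnak and R.~E.~Tarjan,
Planar point location using persistent search trees,
\emph{Comm. ACM} \textbf{29} (1986), 669--679.

\bibitem[Thi]{Thi}
N.~Thiant,
An $O(n\log n)$-algorithm for finding a domino tiling of a plane picture whose number of holes is bounded,
\emph{Theoret. Comput. Sci.} \textbf{303} (2003), 353--374.

\bibitem[Thu]{Thu}
W.~P.~Thurston,
Conway's tiling groups,
\emph{Amer. Math. Monthly} \textbf{97} (1990), 757--773.

\bibitem[Yao]{Yao}
A.~C.-C.~Yao,
Lower bounds for algebraic computation trees with integer inputs,
\emph{SIAM J. Comput.} \textbf{20} (1991), 655--668.

\end{thebibliography}

\end{document}
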